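# SPLIT CURVES, THETA-HYPERPLANES AND CROSS-RATIOS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caporaso proved that a theta-generic split canonical curve is determined, among all theta-generic curves, by its weighted configuration of theta-hyperplanes. We give a short elementary proof, consisting of a local calculation and a comparison of cross-ratios. It uses no moduli of spin curves, no enumeration of theta-characteristics on singular curves and no induction on the genus. We also reprove her theorem on singular curves of genus 4, without assuming that plane quartics are determined by their bitangents.

**1. Introduction.** Let $X\subset\mathbb P^{g-1}$ be a general, smooth, complex canonical curve of genus $g\ge3$. Each of its
$$N_g=2^{g-1}(2^g-1)$$
odd theta-characteristics gives a hyperplane touching $X$ at $g-1$ points, called a *theta-hyperplane*. When $X$ acquires nodes some of these hyperplanes collide, and their limit is a configuration $\theta(X)$ of hyperplanes with multiplicities. One asks whether $\theta(X)$ determines $X$.

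The main theorem of [Ca] (Theorem 5 there, Theorem 3 below) says that it does when $X$ is *split*, that is, when $X$ consists of two rational normal curves crossing at $g+1$ points. Caporaso and Sernesi strengthened this result in [CS2] (4.4.5) and used it to treat general smooth curves by degeneration. For explicit reconstructions of smooth curves of low genus, see [L1], [L2] and [ÇL].

The proof in [Ca] runs as follows. The theta-hyperplanes through any given number of nodes are counted, both for irreducible and for split curves. Their multiplicities are taken from Cornalba's construction [Co] of the moduli space of spin curves. This shows that a curve $Y$ with $\theta(Y)=\theta(X)$ is split, and an algorithm locates its nodes. The equality $X=Y$ then follows by induction on $g$, by intersecting cones, starting from the case $g=3$ of [CS1].

Here the multiplicities are read off from the discriminant of a quadratic equation (Section 2). The only hyperplanes we then have to count are those spanned by nodes. In suitable coordinates they are the hyperplanes $x_i=x_j$, which makes the nodes apparent. Finally, one theta-hyperplane missing exactly four nodes gives the cross-ratios of those nodes on the two components, and the cross-ratios give the curve.

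Several ingredients are borrowed. The plan of finding the nodes first, from the hyperplanes of highest multiplicity, is that of [Ca], and the statement of Proposition 2 is Lemma 3 there. For quartics, multiplicities were obtained by a different local calculation in [CS1] 3.3.1. The argument with a pencil of conics is [CS1] 4.1.1. The hyperplanes missing four nodes are already singled out in [CS2]. The description of rational normal curves through $g+1$ points by $(g+1)$-tuples in $\mathbb P^1$ is classical (see [K]). Whatever we use of all this is proved below.

The second reconstruction theorem of [Ca] (Theorem 6 there, Theorem 4 below) concerns singular curves of genus 4 on a given quadric. Its original proof invokes the main theorem of [CS1], which rests on Geometric Invariant Theory. We observe that it is enough to know that only *finitely many* quartics have given theta-lines. This follows from Bézout's theorem, by a first-order argument modelled on [CS1] 5.1.1.

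**2. Local results.** We work over $\mathbb C$, with $g\ge3$ and $r=g-1$. The setting is that of [Ca]. A *canonical curve* is a reduced, connected curve of arithmetic genus $g$ with at worst nodes, embedded in $\mathbb P^r$ by the complete series $|\omega_X|$, each of whose components spans $\mathbb P^r$.

Such a curve has degree $2r$. If it is irreducible, it has at most $g$ nodes. If it is reducible, then, since every component has degree at least $r$, it is a union of two rational normal curves meeting at $g+1$ nodes. It is then called *split*.

**Definition.** A hyperplane $H$ is a *theta-hyperplane* of $X$ if the scheme $H\cap X$ consists of $r$ distinct points, each of length 2. The *type* of $H$ is the number of nodes among these points.

Thus $H$ is simply tangent to $X$ at the smooth points it contains, and transverse to both branches at the nodes it contains.

The theorems are statements about the set $V$ of *theta-generic* curves and the map $\theta$, introduced at the beginning of Section 2 of [Ca] (see also [CS2] 2.1). We recall what these terms mean.

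- $V$ is an open subset of the Hilbert scheme, made of canonical curves with finitely many theta-hyperplanes. It contains the general curve with any given number of nodes.
- The smooth curves with $N_g$ theta-hyperplanes are dense in $V$. The map sending such a curve to its set of theta-hyperplanes extends continuously to $\theta:V\to \mathrm{Sym}^{N_g}(\mathbb P^r)^*$, and every component of $\theta(X)$ is a theta-hyperplane of $X$.

This set-up is all that we take from [Ca].

**Lemma 1.** *Let $H$ be a theta-hyperplane of $X\in V$. Then the $r$ points of $H\cap X$ span $H$.*

*Proof.* Call the points $p_1,\dots,p_r$ and let $h$ be an equation of $H$. Suppose that a linear form $k$, not proportional to $h$, vanishes at all of them.

The rational section $k^2/h$ of $\mathcal O_X(1)$ has no pole at a smooth $p_j$, and it vanishes on both branches at a nodal $p_j$. It is therefore regular, so it is the restriction of a linear form $\ell$. On $X$ we have
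$$h_\lambda:=h+2\lambda k+\lambda^2\ell=\frac{(h+\lambda k)^2}{h}.$$
This form vanishes at the nodal $p_j$. Near a smooth $p_j$, write $h=w^2$ with $w$ a local coordinate. Then $h_\lambda=(w+\lambda k/w)^2$ has a double zero close to $p_j$ when $\lambda$ is small. These zeros account for the whole degree $2r$. Hence the $h_\lambda$ define infinitely many theta-hyperplanes, a contradiction. ∎

**Proposition 2.** *If $X\in V$, every theta-hyperplane $H$ of type $i$ has multiplicity $2^i$ in $\theta(X)$.*

*Proof.* By Lemma 1 we can choose coordinates $x_0,\dots,x_r$ in which $H=\{x_0=0\}$ and $H\cap X$ is supported at the coordinate points $p_1,\dots,p_r$. The hyperplanes near $H$ are
$$H_z:\quad x_0=z_1x_1+\dots+z_rx_r .$$
Let $X_s$ be a holomorphic arc in $V$ with $X_0=X$, such that $X_s$ is smooth with $N_g$ theta-hyperplanes for $s\neq0$.

For small $(s,z)$ the schemes $X_s\cap H_z$ form a finite flat family. It is the disjoint union of $r$ families of length 2, one near each $p_j$. The $j$-th family is given by a monic quadratic equation, whose discriminant $\Delta_j(s,z)$ is well defined up to a unit. So $H_z$ is a theta-hyperplane of $X_s$ exactly when
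$$\Delta_1(s,z)=\dots=\Delta_r(s,z)=0. \tag{1}$$
We compute $\Delta_j(0,z)$ in the chart $x_j=1$, where all the other coordinates vanish at $p_j$.

(a) If $p_j$ is smooth, choose a local coordinate $w$ on $X$ with $x_0=w^2$. The equation of $H_z$ becomes $w^2-w\varphi(w,z)-z_j=0$, with $\varphi(w,0)=0$. Its Weierstrass polynomial $w^2+b(z)w+c(z)$ has $b(0)=0$ and $c=\text{unit}\cdot z_j$. So the linear term of $\Delta_j(0,z)=b^2-4c$ is a non-zero multiple of $z_j$.

(b) If $p_j$ is a node, write $X$ locally as $uv=0$, with $x_0=u+v$. The equation of $H_z$ becomes $\alpha u+\beta v=z_j$, where $\alpha$ and $\beta$ are holomorphic and equal to 1 for $z=0$. In the coordinates $u'=\alpha u$, $v'=\beta v$, the intersection is given by $u'(z_j-u')=0$. So $\Delta_j(0,z)=z_j^2$.

Put $y_j=\Delta_j(0,z)$ in case (a) and $y_j=z_j$ in case (b). The $y_j$ are local coordinates at $z=0$. For $s=0$, the system (1) consists of $r-i$ equations $y_j=0$ and $i$ equations $y_j^2=0$. The origin is thus an isolated solution of multiplicity $2^i$.

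The total multiplicity of the solutions near an isolated one is unchanged by a small holomorphic perturbation ([GH], Chapter 5, §2). For $s\ne0$ every solution is simple, by the same calculation applied to the smooth curve $X_s$. Hence exactly $2^i$ theta-hyperplanes of $X_s$ tend to $H$. ∎

*Remark.* It follows that, if $\theta(X)=\theta(Y)$, then $X$ and $Y$ have the same theta-hyperplanes, with the same types.

**3. Determining curves by their theta-hyperplanes.** We can now prove the main theorem.

**Theorem 3** (Caporaso). *Suppose that $X,Y\in V$ satisfy $\theta(X)=\theta(Y)$ and that $X$ is split. Then $X=Y$.*

*Proof.* Let $N_0,\dots,N_g$ be the $r+2$ nodes of $X$.

*Part 1: $Y$ is split, with nodes $N_0,\dots,N_g$.* Any $r$ nodes of a curve in $V$ lie on a hyperplane. For degree reasons this is a theta-hyperplane of type $r$, and it is unique by Lemma 1. A curve with $\delta$ nodes therefore has $\binom{\delta}{r}$ theta-hyperplanes of type $r$. By the Remark, $Y$ has $r+2=g+1$ nodes, so it is split.

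The $N_i$ lie on a rational normal curve, so they are in general linear position. We may thus identify $\mathbb P^r$ with the space of lines in $\mathbb C^{r+2}/\mathbb C(1,\dots,1)$ in such a way that $N_i$ is the class of the $i$-th basis vector. The theta-hyperplanes of type $r$ are then the hyperplanes $x_i=x_j$.

A node $x$ of the split curve $Y$ lies off exactly $r+1$ of them. The coordinates of $x$ are not all equal. If some value occurs $m$ times among them, then $x_i\ne x_j$ for at least
$$m(r+2-m)\ge r+1$$
pairs $\{i,j\}$. There are exactly $r+1$ such pairs only if all the coordinates but one are equal. Hence $x$ is one of the $N_i$.

*Part 2: The cross-ratio of four nodes.* Let $a=(a_0,\dots,a_g)$ be distinct points of $\mathbb P^1$. Two ordered sets of $r+2$ points of $\mathbb P^r$ in general linear position differ by a unique projectivity. So there is a unique parametrized rational normal curve $C_a$ passing through $N_i$ at the parameter $a_i$, for every $i$. Write $X=C_a\cup C_b$, and let $C_c$ be a component of $Y$.

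We claim that, for any set $I$ of four indices,

$(*)$ *the cross-ratio of $(c_i)_{i\in I}$ equals that of $(a_i)_{i\in I}$ or that of $(b_i)_{i\in I}$.*

Let $\pi$ be the projection to $\mathbb P^2$ from the $r-2$ nodes $N_k$ with $k\notin I$ (the identity if $r=2$). It maps $C_a,C_b,C_c$ isomorphically onto smooth conics $K_a,K_b,K_c$ through the four points $q_i=\pi(N_i)$, $i\in I$. By the uniqueness above, applied in the plane, the parametrized conic $K_a$ depends only on the $a_i$ with $i\in I$. The same holds for $b$.

Let $L$ be a line tangent to $K_a$ and $K_b$ and containing no $q_i$. We check that the hyperplane $H$ projecting onto $L$ is a component of $\theta(X)$. It cuts on $C_a$ and $C_b$ the divisors
$$2t+\sum_{k\notin I}a_k,\qquad 2t'+\sum_{k\notin I}b_k ,$$
where $t,t'$ are the parameters of the contact points of $L$. If $t\neq a_k$ and $t'\ne b_k$ for all $k\notin I$, then $H$ is a theta-hyperplane and Proposition 2 applies. Otherwise we obtain these inequalities by an arbitrarily small change of the $a_k,b_k$ with $k\notin I$. This leaves $H,t,t'$ fixed and keeps the curve in the open set $V$, so we conclude by continuity of $\theta$.

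Since $\theta(X)$ is finite, it follows that $K_a\neq K_b$. These conics therefore meet transversally at the four $q_i$, so no common tangent contains a $q_i$. A common tangent $L$ exists, because the dual conics meet. The corresponding $H$ is a theta-hyperplane of $Y$. It is transverse to $C_c$ at the $r-2$ nodes it contains and tangent to $C_c$ at one further point. Thus $L$ is tangent to $K_c$.

The pencil of conics through the $q_i$ defines a double cover $L\to\mathbb P^1$, which has two branch points. So only two of its members are tangent to $L$. Hence $K_c=K_a$ or $K_c=K_b$, which gives $(*)$.

*Part 3: The components coincide.* Normalize $a,b,c$ so that each begins with $\infty,0,1$. For $I=\{0,1,k,l\}$, statement $(*)$ reads
$$\frac{c_k}{c_l}\in\Big\{\frac{a_k}{a_l},\ \frac{b_k}{b_l}\Big\}\qquad(2\le k,l\le g), \tag{2}$$
the case $k=l$ being trivial. Taking $l=2$ gives $c_k\in\{a_k,b_k\}$ for every $k$.

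Suppose that $c\ne a$ and $c\neq b$. Then there are $k,l$ with $c_k=a_k\ne b_k$ and $c_l=b_l\neq a_l$. But then $c_k/c_l=a_k/b_l$ is neither $a_k/a_l$ nor $b_k/b_l$, contrary to (2).

Both components of $Y$ are therefore components of $X$, and $X=Y$. ∎

We turn to genus 4. Here theta-hyperplanes are called theta-planes, and those of a plane quartic are called theta-lines.

**Theorem 4** (Caporaso). *Let $g=4$ and let $X\in V$ be general among the curves with $\delta\ge1$ nodes. If $Y\in V$ lies on the same quadric $Q$ as $X$ and $\theta(Y)=\theta(X)$, then $Y=X$.*

*Proof.* By Theorem 3 we may assume that both curves are irreducible, so each has at most 4 nodes. As $X$ is general, $Q$ is smooth, and both curves have type $(3,3)$ on it.

Let $N$ be a node of $X$. The projection $\pi$ from $N$ maps $Q$ birationally to $\mathbb P^2$. It blows up $N$ and contracts the two lines through $N$ to points $u,v$, and the exceptional curve goes to the line $\overline{uv}$. It identifies the $(3,3)$-curves singular at $N$ with the quartics through $u$ and $v$.

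If $Z\subset Q$ is an irreducible canonical curve with a node at $N$, its strict transform meets each contracted line once. So $\pi(Z)$ is isomorphic to the normalization of $Z$ at $N$. A theta-plane of $Z$ of type $i+1$ through $N$ projects to a theta-line of type $i$. Conversely, every theta-line missing the two points over $N$ arises in this way.

Since $X$ is general, $C=\pi(X)$ is a general quartic with $d=\delta-1\le3$ nodes, and $u,v$ are general points of $C$. In particular $C$ is theta-generic, and all its theta-lines come from theta-planes of $X$. Let $t_i$ be the number of those of type $i$. By Proposition 2,
$$t_0+2t_1+4t_2=28,\qquad t_2=\binom d2\le3. \tag{3}$$

*Part 1: $N$ is a node of $Y$.* A point $P\in\mathbb P^2$ lies on at most 6 theta-lines of $C$. Indeed:

- If $P\notin C$, the discriminant of the projection from $P$ has degree 12 and vanishes at least doubly at each theta-line.
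- If $P$ is a node, the discriminant of the residual quadratic equation has degree 6 and vanishes at each theta-line.
- If $P$ is a smooth point, only the tangent at $P$ can be a theta-line.

Suppose that $N$ is not a node of $Y$. The plane over a theta-line of type $i$ contains $i+1$ nodes of $Y$, by the Remark. Counting the pairs formed by a node of $Y$ and a theta-line through its image gives
$$t_0+2t_1+3t_2\le4\cdot6 .$$
By (3) the left side equals $28-t_2\geq 25$, a contradiction. This argument applies to every node of $X$.

*Part 2: There are finitely many possibilities for $\pi(Y)$.* Let $\Sigma(C)$ be the set of irreducible quartics, with at worst nodes, that are singular at the nodes of $C$ and have each theta-line of $C$ as a theta-line of the same type. By Part 1 and the Remark, $\pi(Y)\in\Sigma(C)$.

Suppose that the constructible set $\Sigma(C)$ is infinite. Then it contains a holomorphic arc $\{F_s=0\}$ for which $G=\partial F_s/\partial s|_{s=0}$ is not a multiple of $F_0$. Both $F_0$ and $G$ are singular at the $d$ nodes of $C$.

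On each theta-line of $C$ we can write $F_s=q_s^2$, so that $G=2q_0\,\partial q_s/\partial s|_{s=0}$ there. Hence $G$ vanishes at the $2t_0+t_1$ distinct smooth points where these lines touch $\{F_0=0\}$. As $F_0$ is irreducible, Bézout's theorem gives
$$4d+2t_0+t_1\le16 .$$
By (3), the left side is 56 for $d=0$, and it is at least $4d+14-d(d-1)\geq18$ for $d=1,2,3$. So $\Sigma(C)$ is finite.

*Part 3: Conclusion.* The members of $\Sigma(C)$ other than $C$ meet $C$ in a finite set, which depends constructibly on $C$ and on nothing else. The general point $u\in C$ is not in this set. Since $u\in\pi(Y)$, we get $\pi(Y)=C$. As $\pi$ is birational on $Q$, it follows that $Y=X$. ∎

**References**

[Ca] L. Caporaso: *On modular properties of odd theta-characteristics.* arXiv:math/0011154.

[CS1] L. Caporaso, E. Sernesi: *Recovering plane curves from their bitangents.* arXiv:math/0008239.

[CS2] L. Caporaso, E. Sernesi: *Characterizing curves by their odd theta-characteristics.* arXiv:math/0204164.

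[ÇL] T. Ö. Çelik, D. Lehavi: *Reconstruction of curves from their theta hyperplanes in genera 6 and 7.* arXiv:2401.02235.

[Co] M. Cornalba: *Moduli of curves and theta-characteristics.* In: Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560–589.

[GH] P. Griffiths, J. Harris: *Principles of Algebraic Geometry.* Wiley, New York, 1978.

[K] M. Kapranov: *Veronese curves and Grothendieck–Knudsen moduli space $\overline M_{0,n}$.* J. Algebraic Geom. 2 (1993), 239–262.

[L1] D. Lehavi: *Any smooth plane quartic can be reconstructed from its bitangents.* arXiv:math/0111017.

[L2] D. Lehavi: *Effective reconstruction of generic genus 4 curves from their theta hyperplanes.* Int. Math. Res. Not. 2015, no. 19, 9472–9485.

**Mathematics Subject Classification:** 14H50, 14H20, 14N05.
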